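\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[A Short Proof for the Jump of Compact Choice]{A Short Proof that the Bolzano-Weierstra\ss{} Theorem\\ is the Jump of Compact Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\In}{\subseteq}
\newcommand{\range}{\mathrm{range}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\leqSW}{\leq_{\mathrm{sW}}}
\newcommand{\equivSW}{\equiv_{\mathrm{sW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

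\begin{abstract}
Brattka, Gherardi and Marcone showed that the Bolzano-Weierstra\ss{} Theorem on any computable metric space is strongly Weihrauch equivalent to the jump of compact choice. Their proof passes through the analogous result for closed choice. As completed in a later addendum, it also uses an effective form of total boundedness and the completion of the space. We give a direct proof of about one page that needs none of these. One reduction is a single search for a point that lies in finitely many open sets, and the other evaluates a limit inferior. We deduce that the Bolzano-Weierstra\ss{} Theorem on the reals is the jump of Weak K\H{o}nig's Lemma. Independently, we give a short proof that the cluster point problem is the jump of closed choice.
\end{abstract}

\maketitle

\section{Introduction}

The Weihrauch lattice compares theorems by reading each of them as a task: given an object that satisfies the hypothesis, find a witness for the conclusion. This paper concerns the task $\BWT_X$ that arises from the following statement.

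\begin{theorem}[Bolzano-Weierstra\ss{} Theorem]
If all terms of a sequence lie in some compact subset of a metric space $X$, then the sequence has a cluster point.
\end{theorem}

The input is the sequence alone, with no description of the compact subset. Brattka, Gherardi and Marcone \cite{BGM12} classified this task by means of the \emph{derivative} or \emph{jump} $f'$ of a problem $f$, in which the input of $f$ is only available in the limit. Their central results are the following, where $X$ is any computable metric space and $\equivSW$ is strong Weihrauch equivalence.

\begin{enumerate}
\item $\BWT_X\equivSW\K_X'$, where $\K_X$ is compact choice \cite[Theorem~11.2]{BGM12}.
\item $\BWT_\IR\equivSW\WKL'$, where $\WKL$ is Weak K\H{o}nig's Lemma \cite[Corollary~11.7]{BGM12}.
\item $\CL_X\equivSW\C_X'$, where $\CL_X$ is the cluster point problem and $\C_X$ is closed choice \cite[Theorem~9.4]{BGM12}.
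\end{enumerate}

The main theorem is (1). Its harder half turns an approximate description of a compact set $K$ into a sequence. In \cite{BGM12} the proof of (3) is used to obtain a sequence whose cluster points are exactly the points of $K$. The range of that sequence need not be relatively compact, and this gap was closed by Brattka, Cettolo, Gherardi, Marcone and Schr\"oder \cite{BCG+17}. They compute covers of $K$ by small balls, use them to thin out the sequence in the completion of $X$, move the result back into $X$, and verify that its range is totally bounded. We know of no other proof for general $X$.

Our starting point is that the sequence need not cluster at every point of $K$. It is enough that every neighborhood of $K$ contains almost all of its terms. This one property makes the range relatively compact and also forces the cluster points into $K$. A sequence with this property can be read off the input: for the $n$-th term, take a point that lies in the first $n+1$ covers of $K$ as they are guessed at some stage $s\geq n$.

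Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:compact} proves (1), with no assumption of completeness or compactness on $X$. Sections~\ref{sec:WKL} and~\ref{sec:closed} treat (2) and (3), and nothing in them is needed for (1). No result of \cite{BGM12} or \cite{BCG+17} is assumed. In the Conclusions we compare the arguments with earlier ones and record which ideas are borrowed.

\section{Choice and Derivatives}
\label{sec:prelim}

We use the standard notions of computable analysis \cite{Wei00,BGP21}. A \emph{problem} is a partial multi-valued function between represented spaces. Thus its instances and solutions are given by \emph{names} in $\Baire$.

\begin{definition}[Strong Weihrauch reducibility]
For problems $f$ and $g$ we write $f\leqSW g$ if there are computable partial maps $\Phi,\Psi$ on $\Baire$ with the following property. Whenever $p$ names an instance $x$ of $f$, then $\Phi(p)$ names an instance $z$ of $g$, and $\Psi$ sends every name of an element of $g(z)$ to a name of an element of $f(x)$. We write $f\equivSW g$ if $f\leqSW g$ and $g\leqSW f$.
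\end{definition}

This is the usual pointwise form of the definition by realizers.

\begin{definition}[Derivative]
The \emph{derivative} $f'$ has the same instances and solutions as $f$. A name of an instance of $f'$ is a sequence $(p_s)$ in $\Baire$ that converges to a name $p$ of that instance for $f$. Convergence means that for each $i$ we have $p_s(i)=p(i)$ for almost all $s$. The $p_s$ need not be names themselves.
\end{definition}

Throughout, $(X,d,\alpha)$ is a \emph{computable metric space}: $\alpha:\IN\to X$ is dense in the metric space $(X,d)$, and the reals $d(\alpha(i),\alpha(j))$ are uniformly computable. Points carry the Cauchy representation, so that $d$ is computable. We fix a standard numbering $B_i=B(c_i,r_i)$ of the open balls with center $c_i\in\range(\alpha)$ and rational radius $r_i\geq0$. If $D_u\In\IN$ is the finite set with code $u$, we put
\[
U_u:=\bigcup_{i\in D_u}B_i,
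\qquad
h_u(x):=\max\bigl(\{0\}\cup\{r_i-d(x,c_i):i\in D_u\}\bigr).
\]
The function $h_u$ is continuous and computable uniformly in $u$, and
\[
x\in U_u\iff h_u(x)>0.
\]
In particular, membership in $U_u$ is semi-decidable.

As in \cite{BP03,BGM12}, a sequence $p\in\Baire$ is a \emph{$\kappa_-$-name} of a compact set $K\In X$ if $\range(p)=\{u:K\In U_u\}$. It is a \emph{$\psi_-$-name} of a closed set $A\In X$ if $X\setminus A=\bigcup_iB_{p(i)}$.

\begin{definition}[Choice and cluster points]
We consider the following problems.
\begin{enumerate}
\item $\K_X$: given a $\kappa_-$-name of a non-empty compact set, find a point of the set.
\item $\C_X$: given a $\psi_-$-name of a non-empty closed set, find a point of the set.
\item $\CL_X$: given a sequence in $X$ that has a cluster point, find one.
\item $\BWT_X$: the restriction of $\CL_X$ to sequences whose range is \emph{relatively compact}, that is, has compact closure in $X$.
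\end{enumerate}
\end{definition}

We need one simple form of Shoenfield's Limit Lemma \cite{Sho59}.

\begin{lemma}[Enumeration in the limit]
\label{lem:limit}
Given an enumeration of the complement of a non-empty set $R\In\IN^2$, one can compute a sequence $(p_s)$ converging to some $p\in\Baire$ with $\range(p)=\{u:(\exists k)\,(u,k)\in R\}$.
\end{lemma}
\begin{proof}
Let $R_s\supseteq R$ consist of the pairs that have not been enumerated after $s$ steps, and order pairs by their codes $\langle u,k\rangle$. Put $p_s\langle u,k\rangle:=u$ if $(u,k)\in R_s$. Otherwise let $p_s\langle u,k\rangle$ be the first component of the least pair in $R_s$. Define $p$ in the same way from $R$. Then $p$ has the required range, and $p_s\to p$ because the sets $R_s$ decrease to $R$.
\end{proof}

\section{The Derivative of Compact Choice}
\label{sec:compact}

We first pass from sequences to compact sets.

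\begin{proposition}[From sequences to covers]
\label{prop:upper}
Given a sequence $(x_n)$ with relatively compact range, one can compute a sequence $(p_s)$ that converges to a $\kappa_-$-name of its set $K$ of cluster points.
\end{proposition}
\begin{proof}
The set $K$ is non-empty and compact. For every $u$ we have
\[
\min_{x\in K}h_u(x)=\liminf_{n\to\infty}h_u(x_n).
\]
Here ``$\geq$'' holds because every point of $K$ is the limit of a subsequence of $(x_n)$. For ``$\leq$'', take a subsequence along which $h_u(x_n)$ tends to the limit inferior, and refine it to one that converges to a point of $K$. It follows that
\[
K\In U_u\iff\liminf_{n\to\infty}h_u(x_n)>0\iff(\exists k)(\forall n\geq k)\;h_u(x_n)\geq2^{-k}.
\]
Let $R:=\{(u,k):(\forall n\geq k)\;h_u(x_n)\geq2^{-k}\}$. Its complement can be enumerated from $(x_n)$, and $R\neq\emptyset$ since some $U_u$ contains $K$. Now apply Lemma~\ref{lem:limit}.
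\end{proof}

The next proposition is the direction that required the addendum \cite{BCG+17}.

\begin{proposition}[From covers to sequences]
\label{prop:lower}
Given a sequence $(p_s)$ that converges to a $\kappa_-$-name $p$ of a non-empty compact set $K$, one can compute a sequence $(x_n)$ with relatively compact range all of whose cluster points belong to $K$.
\end{proposition}
\begin{proof}
For each $n$ search for numbers $s\geq n$ and $j$ with
\[
\alpha(j)\in U_{p_s(0)}\cap\dots\cap U_{p_s(n)},
\]
and put $x_n:=\alpha(j)$ for the first pair $(s,j)$ found. The condition is semi-decidable. The search succeeds, since for large $s$ the intersection equals $U_{p(0)}\cap\dots\cap U_{p(n)}$, which is open and contains $K\neq\emptyset$. We claim that
\begin{equation}
\label{eq:attract}
\text{every open set $V\supseteq K$ contains $x_n$ for almost all $n$.}
\end{equation}
By compactness there is an $i$ with $U_{p(i)}\In V$. Choose $N\geq i$ such that $p_s(i)=p(i)$ for all $s\geq N$. If $n\geq N$, then the $s$ found for $x_n$ satisfies $s\geq N$, and so $x_n\in U_{p_s(i)}=U_{p(i)}\In V$. This proves the claim.

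In any open cover of $K\cup\{x_n:n\in\IN\}$, finitely many members cover $K$, and by \eqref{eq:attract} they miss only finitely many $x_n$. Hence this set is compact, and the range of $(x_n)$ is relatively compact. Finally, a point $x\notin K$ has a neighborhood disjoint from some open $V\supseteq K$, so by \eqref{eq:attract} it is not a cluster point.
\end{proof}

\begin{theorem}[Derivative of compact choice]
\label{thm:main}
For every computable metric space $X$ we have $\BWT_X\equivSW\K_X'$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:upper} provides the map $\Phi$ for $\BWT_X\leqSW\K_X'$, and Proposition~\ref{prop:lower} provides it for $\K_X'\leqSW\BWT_X$. In both cases $\Psi$ is the identity.
\end{proof}

\section{Weak K\H{o}nig's Lemma}
\label{sec:WKL}

The problem $\WKL$ is to find an infinite path in an infinite tree $T\In\{0,1\}^*$, given the characteristic function of $T$. We write $[T]$ for the set of these paths. Two known facts connect $\WKL$ with Theorem~\ref{thm:main}, and we include proofs to keep the paper self-contained. The first appears in \cite[Proposition~5.6]{BGM12}.

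\begin{lemma}[Monotonicity]
\label{lem:monotone}
If $f\leqSW g$, then $f'\leqSW g'$.
\end{lemma}
\begin{proof}
Let $\Phi,\Psi$ witness $f\leqSW g$, and let $(p_s)$ converge to a name $p$ of an instance of $f$. Run the computation of $\Phi(p_s)(i)$ for $s$ steps. Let $q_s(i)$ be the result, or $0$ if there is none. The computation of $\Phi(p)(i)$ halts and reads only finitely much of $p$, so $q_s\to\Phi(p)$. Hence the map $(p_s)\mapsto(q_s)$ and the same $\Psi$ witness $f'\leqSW g'$.
\end{proof}

The second goes back to \cite{GM09,BG11,BG11a}. We take the rationals as the dense subset of $\IR$, so that each $U_u$ is a finite union of rational intervals.

\begin{lemma}[Compact choice on the reals]
\label{lem:WKL}
$\K_\IR\equivSW\WKL$.
\end{lemma}
\begin{proof}
For $\WKL\leqSW\K_\IR$ we use the embedding $\iota(q):=\sum_i2q(i)3^{-i-1}$ of $\{0,1\}^\IN$ into $\IR$, whose partial inverse is computable. Given $T$, let $K_n$ be the union of the intervals $[\iota(w00\dots),\iota(w11\dots)]$ over all $w\in T$ of length $n$. These compact sets decrease to $K:=\iota([T])$. Hence $K\In U_u$ if and only if $K_n\In U_u$ for some $n$, and the latter inclusion is decidable from $T$. So we can compute a $\kappa_-$-name of $K$, and $\iota^{-1}$ turns any point of $K$ into a path.

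For $\K_\IR\leqSW\WKL$ we use the homeomorphism $\varphi:\IR\to(0,1)$ given by $\varphi(x):=\frac12+\frac{x}{2(1+|x|)}$. It is increasing, maps rationals computably to rationals, and has a computable inverse. For a binary word $w$ let $J_w:=[0.w,\;0.w+2^{-|w|}]$. Given a $\kappa_-$-name $p$ of $K\neq\emptyset$, we can decide membership in the tree
\[
T:=\{w:(\forall i<|w|)\;J_w\cap\varphi(U_{p(i)})\neq\emptyset\}.
\]
A binary expansion of a point of $\varphi(K)$ is a path, so $T$ is infinite. If $q$ is any path, then $y:=0.q$ lies in the closure of every $\varphi(U_{p(i)})$. Each neighborhood of the compact set $\varphi(K)$ contains one of the sets $\varphi(U_{p(i)})$, so $y\in\varphi(K)$. Thus $\varphi^{-1}(y)$ is a point of $K$, and it is computed from $q$ alone.
\end{proof}

Theorem~\ref{thm:main} and the two lemmas give $\BWT_\IR\equivSW\K_\IR'\equivSW\WKL'$.

\begin{corollary}[Derivative of Weak K\H{o}nig's Lemma]
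\label{cor:WKL}
$\BWT_\IR\equivSW\WKL'$.
\end{corollary}

\section{The Derivative of Closed Choice}
\label{sec:closed}

For a closed set that is not compact, property \eqref{eq:attract} no longer guarantees a cluster point. Here we instead go through a dense sequence and keep a term if its estimated error is smaller than a weighted distance to the terms kept so far.

\begin{proposition}[From closed sets to sequences]
\label{prop:closed}
Given a sequence $(p_s)$ that converges to a $\psi_-$-name $p$ of a non-empty closed set $A$, one can compute a sequence in $\range(\alpha)$ whose set of cluster points is $A$.
\end{proposition}
\begin{proof}
For $q\in\Baire$ and $x\in X$ let
\[
g_q(x):=\sum_{i=0}^\infty2^{-i}\min\bigl(1,\max(0,\,r_{q(i)}-d(x,c_{q(i)}))\bigr).
\]
This is computable in $q$ and $x$. The function $g_p\geq0$ is continuous with zero set $A$, and $g_{p_s}\to g_p$ uniformly. Put $y_{\langle j,l\rangle}:=\alpha(j)$, so that every point of $X$ is a cluster point of $(y_s)$. Compute rationals $e_s$ and $d_{s,t}$ with
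\[
|e_s-g_{p_s}(y_s)|\leq2^{-s},
\qquad
2^{-t}\leq d_{s,t}-d(y_s,y_t)\leq2^{1-t}.
\]
By uniform convergence and continuity,
\begin{equation}
\label{eq:error}
e_s\to g_p(x)\text{ along every subsequence on which }y_s\to x.
\end{equation}
We decide membership in a set $S\In\IN$ by the recursion
\[
s\in S\;:\iff\;e_s<d_{s,t}\text{ for all $t\in S$ with $t<s$}.
\]
Note that $0\in S$. We show that $x\in A$ if and only if every neighborhood of $x$ contains $y_s$ for infinitely many $s\in S$. Since $A\neq\emptyset$, it then follows that $S$ is infinite and that $(y_s)_{s\in S}$ is the desired sequence.

Suppose that $y_{s_k}\to x$ for some $s_0<s_1<\dots$ in $S$. Then $e_{s_{k+1}}<d_{s_{k+1},s_k}$, and the right-hand side tends to $0$. By \eqref{eq:error} we get $g_p(x)=0$, that is, $x\in A$.

Now let $x\in A$, and suppose that some neighborhood of $x$ contains $y_t$ for only finitely many $t\in S$. Then
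\[
\eta:=\inf_{t\in S}\bigl(d(x,y_t)+2^{-t}\bigr)>0.
\]
By \eqref{eq:error} there is an $s$ for which $e_s$, $d(x,y_s)$ and $2^{-s}$ are all smaller than $\eta/2$. For every $t\in S$ we obtain
\[
d_{s,t}\geq d(x,y_t)+2^{-t}-d(x,y_s)>\eta/2>e_s.
\]
Hence $s\in S$, and so $\eta\leq d(x,y_s)+2^{-s}<\eta$, a contradiction.
\end{proof}

\begin{theorem}[Derivative of closed choice]
\label{thm:closed}
For every computable metric space $X$ we have $\CL_X\equivSW\C_X'$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:closed} gives $\C_X'\leqSW\CL_X$. For the converse we argue as in \cite[Proposition~9.2]{BGM12}. Given $(x_n)$, let $R:=\{(i,k):(\forall n\geq k)\;x_n\notin B_i\}$. Its complement can be enumerated from $(x_n)$, and $R\neq\emptyset$ because of the balls of radius $0$. A point fails to be a cluster point exactly if it lies in some $B_i$ with $(i,k)\in R$ for some $k$. So Lemma~\ref{lem:limit} yields a sequence converging to a $\psi_-$-name of the set of cluster points. Again $\Psi$ is the identity in both reductions.
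\end{proof}

\section{Conclusions}

The three equivalences proved here are all due to \cite{BGM12,BCG+17}. What is new is the way to reach them, and we close by relating it to earlier arguments.

\subsection{The Original Proof}

Proposition~\ref{prop:lower} replaces the construction of separated nets and the sequence built from them \cite[Lemma~9.3, Theorem~9.4]{BGM12}, together with the whole of \cite{BCG+17}. Two of its features come from those papers. A search for a stage beyond $n$ at which the first $n+1$ approximate conditions hold occurs in the proof of \cite[Theorem~9.4]{BGM12}, and \cite{BCG+17} chooses the $n$-th point in an intersection of $n+1$ open sets. We apply such a search directly to the list of all covers and then verify compactness by open covers, just as one does for a convergent sequence together with its limit. This is why neither small radii nor the completion are needed.

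For the other reduction, \cite{BGM12} computes in the limit both the closed set of cluster points and the compact closure of the range. The second step uses a version of the Lebesgue Covering Lemma. The two sets are then intersected, and a general characterization of derivatives is applied \cite[Theorem~5.14]{BGM12}. The condition $h_u(x_n)\geq2^{-k}$ of Proposition~\ref{prop:upper} is essentially the one in \cite[Proposition~10.3]{BGM12}. By imposing it only on a tail of the sequence we obtain the covers of the set of cluster points in one step.

\subsection{Computable Analysis}

Le Roux and Ziegler \cite[Proposition~3.9]{LZ08} characterized the subsets of Euclidean space that are co-c.e.\ closed relative to the halting problem as the sets of cluster points of computable sequences. They already select rational points according to approximations of an initial part of the name. The extension to computable metric spaces in \cite{BGM12} first builds a separated net at each scale. In Proposition~\ref{prop:closed} one greedy selection takes the place of all these nets. Describing closed sets as zero sets is standard \cite{BP03}, and the weight $2^{-t}$ is akin to the passage from $x_n$ to $(x_n,2^{-n})$ in \cite[Section~14]{BGM12}.

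\subsection{Proof Theory}

Safarik and Kohlenbach \cite{SK10} and Kreuzer \cite{Kre11} established the instancewise equivalence of the Bolzano-Weierstra\ss{} principle on the unit interval with Weak K\H{o}nig's Lemma for $\Sigma^0_1$-trees. This is a counterpart of Corollary~\ref{cor:WKL}. Kreuzer gets from trees to sequences by way of $\Sigma^0_2$-separation in Cantor space, an intermediate step that Proposition~\ref{prop:lower} does not require.

\end{document}
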